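\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{esint}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bJ}{\mathbf{J}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\title[An elementary proof of the Hopf-Oleinik lemma]
{An elementary proof of the Hopf-Oleinik lemma for elliptic equations in double divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong, Kim, and Sirakov proved the Hopf-Oleinik lemma for elliptic equations in double divergence form in $C^{1,\alpha}$ domains, with leading coefficients of Dini mean oscillation and unbounded lower-order coefficients.
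We give a short, self-contained proof of their theorem.
It is based on explicit test functions and the Hahn-Banach theorem, and requires no regularity or solvability theory.
\end{abstract}
\maketitle

\section{Introduction and main result}

A positive superharmonic function in a bounded smooth domain $\Omega\subset\bR^d$ cannot decay faster than linearly at the boundary:
\begin{equation}\label{hopf}
u\ge c_0\mathtt{d}\;\text{ in }\;\Omega\;\text{ for some }c_0>0,\quad\text{where }\;\mathtt{d}(x):=\dist(x,\partial\Omega).
\end{equation}
This is one form of the boundary point principle, which Hopf \cite{Ho} and Oleinik \cite{Ol} established for uniformly elliptic operators in non-divergence form
\[
Lv=a^{ij}D_{ij}v+b^iD_iv+cv=\tr(\bA D^2v)+\vec b\cdot Dv+cv
\]
with bounded coefficients.
In divergence form the principle requires some regularity of $\bA$, and Dini mean oscillation is enough \cite{RSS23}.
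The history of both cases is told in \cite{AN22}.
Our subject is the formal adjoint of $L$,
\[
L^*u=D_{ij}(a^{ij}u)-D_i(b^iu)+cu,
\]
called a double divergence form, or stationary Fokker-Planck-Kolmogorov, operator (see \cite{BKRS15}).
The usual smooth barriers are of no use for $L^*$, since applying $L^*$ to them differentiates the coefficients.

When $\bA$ has Dini mean oscillation, solutions of $L^*u=0$ are continuous \cite{DK17}, \cite{DEK18}, and are differentiable at their zeros \cite{CDKK24}.
Nonnegative solutions satisfy the Harnack inequality \cite{DEK18}, \cite{BRS23}, \cite{GK24}.
For operators without lower-order terms, Dong, Kim, and Lee \cite{DKL26} have recently given a short derivation of the interior Harnack inequality from the doubling property of \cite{FS84} and the estimates of \cite{DK17}.
The boundary point principle for $L^*$ is due to Dong, Kim, and Sirakov \cite{DKS25}, whose proof is the only one known to us.
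The purpose of this note is to give a simpler one.
\smallskip

The hypotheses on the coefficients are those of \cite{DKS25}.
Let $d\ge2$.\footnote{For $d=1$, condition \eqref{lower} does not make $c$ integrable. If one adds $c\in L^1(\Omega)$, the proof below also covers $d=1$, with $L^1$ in place of $L^{p/2}$.}
The matrix $\bA=(a^{ij})$ is symmetric and, for some $0<\lambda\le\Lambda$,
\begin{equation}\label{ell}
\lambda\mathbf I\le\bA\le\Lambda\mathbf I.
\end{equation}
It has Dini mean oscillation: writing $(\bA)_E$ for its average over a set $E$,
\begin{equation}\label{dmo}
\int_0^1\frac{\omega_{\bA}(r)}{r}\,dr<\infty,\quad\text{where }\;
\omega_{\bA}(r):=\sup_{x\in\Omega}\fint_{\Omega\cap B_r(x)}\abs{\bA-(\bA)_{\Omega\cap B_r(x)}}.
\end{equation}
Finally, with no condition on the sign of $c$,
\begin{equation}\label{lower}
\vec b\in L^{p_0}(\Omega),\quad c\in L^{p_0/2}(\Omega),\quad p_0>d.
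\end{equation}

We call $u\in C(\Omega)$ an \emph{$L^*$-supersolution} in $\Omega$ if
\begin{equation}\label{super}
\int_\Omega u\,Lv\le0\quad\text{for all nonnegative }v\in C_c^\infty(\Omega).
\end{equation}
The definition in \cite{DKS25} asks for such an inequality, with a boundary term, on every smooth subdomain.
It implies \eqref{super}, as one sees by choosing a subdomain that contains the support of $v$.
Thus the following statement contains the main theorem of \cite{DKS25}.

\begin{theorem}[Dong, Kim, and Sirakov]\label{main}
Let $\Omega$ be a bounded $C^{1,\alpha}$ domain, $\alpha>0$, with interior unit normal $\vec\nu$, and let \eqref{ell} -- \eqref{lower} hold in $\Omega$.
If $u\ge0$ is a continuous $L^*$-supersolution in $\Omega$ and $u\not\equiv0$, then $u>0$ in $\Omega$, and there are $c_1,t_1>0$ such that
\begin{equation}\label{normal}
u(x_0+t\vec\nu(x_0))\ge c_1t\quad\text{for all }\;x_0\in\partial\Omega,\;\;0<t<t_1.
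\end{equation}
Consequently, $\liminf_{t\searrow0}u(x_0+t\vec\nu)/t>0$ at every $x_0\in\partial\Omega$, and \eqref{hopf} holds.
\end{theorem}

In \cite{DKS25}, $u$ is compared with the solution of a Dirichlet problem.
A Campanato-type iteration in $L^{1/2}$, following \cite{CDKK24}, gives a first-order expansion of that solution at the boundary, and its leading coefficient is then bounded from below.
The argument draws on the $W^{2,p}$ theory of $L$, weak type-$(1,1)$ estimates, boundary continuity estimates, a doubling property obtained through the Zvonkin transformation, and the interior Harnack inequality.

None of these is used here.
We obtain a solution $w$ with $0\le w\le u$ from the Hahn-Banach theorem.
A telescoping sum of explicit test functions shows that $w$ has a mean value property, up to the boundary and up to a small error.
The mean value kernels at nearby points are comparable, and this gives a boundary Harnack estimate for $w$.
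Both the positivity of $u$ and \eqref{normal} follow from that one estimate.
Unlike \cite{DKS25}, we do not show along the way that solutions are differentiable at the boundary, which the theorem does not require.

The individual devices have precedents.
Freezing $\bA$ at a different constant matrix on each scale is the basic idea of \cite{DK17}.
The closest relative of our Lemma \ref{lem_mean} is \cite[Lemma 3.3]{DKL26}, where a parabolic kernel in the whole space is built in this way, and its error is bounded in $L^1$ by a Dini sum.
The convex truncation in Lemma \ref{lem_minor} is the one behind Kato's inequality \cite{Ka}; it is applied to adjoint solutions in \cite[Section 3.2]{DKL26}.
Weighting by a large power of the distance, as in Lemma \ref{lem_harnack}, is familiar from the Krylov-Safonov proof of the Harnack inequality \cite{Sa}.
The method of images and the use of interior paraboloids are classical; for the latter see \cite{AN22}.

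\section{Proof of Theorem \ref{main}}

We first reduce the theorem to an estimate in a half ball.
Write $x=(x',x_d)$, $a\wedge b=\min\{a,b\}$, and
\begin{gather*}
B_r^+(x)=B_r(x)\cap\{y:y_d>0\},\qquad B_r^+=B_r^+(0),\qquad B^+=B_1^+,\\
\Sigma=\{\abs{x}=1,\;x_d>\tfrac12\},\qquad K=\{\abs{x}\le1,\;x_d\ge\tfrac14\}.
\end{gather*}
Matrices carry the operator norm, and $\mathcal M$ is the compact convex set of constant symmetric matrices satisfying \eqref{ell}.
For an operator $L$ in $B^+$, put
\begin{equation}\label{omega}
\omega(r):=\sup_{x\in B^+}\,\min_{\bM\in\mathcal M}\,\frac1{r^d}\int_{B^+\cap B_r(x)}\left(\abs{\bA-\bM}+r\abs{\vec b}+r^2\abs{c}\right).
\end{equation}

\begin{proposition}\label{prop}
Let $p>d$. There are $\varepsilon,\rho,\theta\in(0,1)$ and $C>0$, depending only on $d$, $\lambda$, $\Lambda$, and $p$, with the following property.
Suppose that $L$ satisfies \eqref{ell} in $B^+$ and
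\begin{equation}\label{small}
\int_0^1\frac{\omega(r)}{r}\,dr\le\varepsilon,\qquad\norm{\vec b}_{L^p(B^+)}+\norm{c}_{L^{p/2}(B^+)}\le1.
\end{equation}
If $u\in C(\overline{B^+})$ is a nonnegative $L^*$-supersolution in $B^+$, then
\begin{equation}\label{key}
\int_\Sigma u\,dS\le C\Bigl(\max_Ku\Bigr)^{1-\theta}\left(\frac{u(x)}{x_d}\right)^{\theta},\quad\forall x\in B_\rho^+.
\end{equation}
\end{proposition}

Let us deduce Theorem \ref{main}.
We may assume $\alpha<1$, and we fix $p\in(d,p_0]$ with $(1-\alpha)p<d$.
Since $\Omega$ is a bounded $C^{1,\alpha}$ domain, there are $N,R_0>0$ such that for every $x_0\in\partial\Omega$, in orthonormal coordinates with $x_0=0$ and $\vec\nu(x_0)=\vec e_d$,
\[
P:=\{\abs{x}<R_0,\;x_d>N\abs{x'}^{1+\alpha}\}\subset\Omega.
\]
For $0<\sigma<R<R_0/3$ with $NR^\alpha\le\frac14$, define
\[
\Psi(y)=Ry+\left(\sigma+N\abs{Ry}^{1+\alpha}\right)\vec e_d,\qquad\bJ=R^{-1}D\Psi.
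\]
Then $\Psi(\overline{B^+})\subset P$.
In $B^+$ we have, with $C$ independent of $x_0$, $\sigma$, and $R$,
\[
\abs{\bJ-\mathbf I}\le\tfrac12,\quad1\le\det\bJ\le\tfrac32,\quad[\bJ]_{C^\alpha}\le CR^\alpha,\quad\abs{D\bJ(y)}\le CR^\alpha\abs{y}^{\alpha-1}.
\]
In particular, $\Psi$ is a smooth diffeomorphism of the open set $B^+$ onto its image.
Define $\tilde L$ by $\tilde L(v\circ\Psi)=R^2(Lv)\circ\Psi$.
A change of variables in \eqref{super} shows that
\[
\tilde u:=(u\circ\Psi)\det\bJ\in C(\overline{B^+})
\]
is an $\tilde L^*$-supersolution in $B^+$.
By the chain rule,
\[
\tilde{\bA}=\bJ^{-1}(\bA\circ\Psi)\bJ^{-\top},\qquad
\abs{\tilde{\vec b}}\le CR\abs{\vec b\circ\Psi}+C\abs{D\bJ},\qquad
\tilde c=R^2\,c\circ\Psi.
\]
Hence $\tilde{\bA}$ satisfies \eqref{ell} with the constants $\lambda/4$ and $4\Lambda$, and by the choice of $p$,
\[
\norm{\tilde{\vec b}}_{L^p}\le C(R^{1-d/p}+R^\alpha),\qquad\norm{\tilde c}_{L^{p/2}}\le CR^{2-2d/p}.
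\]
Moreover, $\Psi$ maps $B^+\cap B_r(y)$ into $E=\Omega\cap B_{2Rr}(\Psi(y))$.
Taking $\bM=\bJ(y)^{-1}(\bA)_E\,\bJ(y)^{-\top}$ in \eqref{omega} and using H\"older's inequality, we get
\[
\tilde\omega(r)\le C\left(\omega_{\bA}(2Rr)+(Rr)^\alpha+r^{1-d/p}\norm{\tilde{\vec b}}_{L^p}+r^{2-2d/p}\norm{\tilde c}_{L^{p/2}}\right).
\]
By \eqref{dmo}, Proposition \ref{prop} therefore applies to $\tilde L$ and $\tilde u$ once $R$ is small, uniformly in $x_0$ and $\sigma$.
The same computation, with a constant orthogonal $\bJ$, is valid when $\Psi$ is any similarity of small ratio $R$ that maps $\overline{B^+}$ into $\Omega$.

Suppose that $u(x)=0$ for some $x\in\Omega$.
Given $z\ne x$ close to $x$, choose a similarity that sends $\frac\rho2\vec e_d$ to $x$ and $\vec e_d$ to $z$.
By \eqref{key}, $\tilde u$ vanishes on $\Sigma$, so $u(z)=0$.
The zero set of $u$ is thus open and closed in $\Omega$.
As $u\not\equiv0$, it is empty.

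Now return to the maps $\Psi$ at the boundary, and fix a small $R$.
The set $\Psi(K)$ lies in $\{\abs{x}\le3R,\;x_d\ge R/4+N\abs{x'}^{1+\alpha}\}$, a compact subset of $P$.
Its distance to $\partial\Omega$ is therefore bounded below independently of $x_0$ and $\sigma$.
Since $u$ is continuous and positive, $\tilde u$ lies between two positive constants on $K\supset\Sigma$, and \eqref{key} gives
\[
u(\Psi(s\vec e_d))\ge c_2s,\quad0<s<\rho,
\]
with $c_2>0$ independent of $x_0$ and $\sigma$.
For $0<t<\rho R$, take $s=t/(2R)$ and $\sigma=t/2-N(t/2)^{1+\alpha}\in(0,R)$.
Then $\Psi(s\vec e_d)=t\vec e_d$, and \eqref{normal} follows.
Every $x\in\Omega$ equals $x_0+\mathtt d(x)\vec\nu(x_0)$, where $x_0$ is a nearest boundary point.
So \eqref{normal} and the positivity of $u$ on the compact set $\{x\in\Omega:\mathtt d(x)\ge t_1\}$ imply \eqref{hopf}.

\medskip
The rest of the section proves Proposition \ref{prop}, in five steps.
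In the first four, $C$ depends only on $d$, $\lambda$, and $\Lambda$.
Integrals are over $B^+$ unless otherwise indicated, and
\[
\delta(x):=1-\abs{x}.
\]

\subsection*{Step 1}
We place a solution below $u$.
Let $X$ be the space of all $v\in C^\infty(\overline{B^+})$ that vanish on $\{x_d=0\}$ and in a neighborhood of $\{\abs{x}=1\}$.
The condition
\begin{equation}\label{sol}
\int w\,Lv=0,\quad\forall v\in X,
\end{equation}
is the weak form of $L^*w=0$ in $B^+$ with $w=0$ on $\{x_d=0\}$.
Fix $\chi\in C^\infty(\bR)$ with $\chi=0$ on $(-\infty,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$, and set
\[
\phi(x)=\delta(x)\chi(x_d),\qquad m=\lambda\int_\Sigma u\,dS.
\]

\begin{lemma}\label{lem_minor}
There is a measurable function $w$ satisfying \eqref{sol} such that $0\le w\le u$ and $-\int w\,L\phi=m$.
\end{lemma}

\begin{proof}
Let $v\in X$ and $f=\phi+v$.
Take a smooth convex function $\zeta$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta'=1$ on $[2,\infty)$.
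Since $f=0$ on $\partial B^+$, the nonnegative function $h\zeta(f/h)$ belongs to $C_c^\infty(B^+)$ for every $h>0$.
With $s=f/h$,
\[
L\bigl(h\zeta(f/h)\bigr)=\zeta'(s)Lf+h^{-1}\zeta''(s)\,\bA Df\cdot Df+hc\bigl(\zeta(s)-s\zeta'(s)\bigr).
\]
Here $0\le\zeta'\le1$ and $\zeta(s)-s\zeta'(s)$ is bounded, so \eqref{super} yields
\[
\frac\lambda h\int u\,\zeta''(f/h)\abs{Df}^2\le\int u\,(-Lf)^++O(h).
\]
The integrand on the left is nonnegative.
We keep only the region $\{h<\delta<2h,\;x_d>\frac12\}$, where $f=\delta$ and $\abs{Df}=1$ if $h$ is small.
In polar coordinates, its contribution is
\[
\lambda\int_1^2\zeta''(s)\int_{\{\abs{x}=1-hs,\;x_d>1/2\}}u\,dS\,ds,
\]
which tends to $m$ as $h\to0$.
Thus $m\le\int u\,(-Lf)^+$, and hence
\begin{equation}\label{dom}
tm\le\int u\,\bigl(-L(t\phi+v)\bigr)^+,\quad\forall t\in\bR,\;\;v\in X.
\end{equation}
Indeed, the case $t>0$ follows by homogeneity, and the case $t\le0$ is trivial.

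If $L(t\phi+v)=0$, then \eqref{dom} applied to $\pm(t,v)$ gives $tm=0$.
So $-L(t\phi+v)\mapsto tm$ is a well-defined linear functional on a subspace of $L^1(B^+)$.
By \eqref{dom}, it is dominated by the sublinear functional $F\mapsto\int uF^+$.
The Hahn-Banach theorem extends it to $L^1(B^+)$ with the same domination.
As $u$ is bounded, the extension is continuous, and so is given by some $w\in L^\infty(B^+)$.
Finally, $\int wF\le\int uF^+$ for all $F\in L^1(B^+)$ means that $0\le w\le u$ almost everywhere, and we may change $w$ on a null set.
\end{proof}

\subsection*{Step 2}
We construct mean value kernels for constant coefficients in the half space.
Fix a smooth function $\gamma$ on $[0,\infty)$ with $\gamma'<0$ on $[0,1/\Lambda)$ and $\gamma=0$ on $[1/\Lambda,\infty)$, normalized so that $k(z):=\gamma(\abs{z}^2)$ has integral one over $\bR^d$.
The function $k(z)-2^dk(2z)$ is radial and has integral zero.
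By Newton's theorem, its Newtonian potential $g$ is a smooth radial function with
\[
\Delta g(z)=k(z)-2^dk(2z),\qquad g(z)=0\;\text{ for }\;\abs{z}^2\ge1/\Lambda.
\]

Throughout this step $x_d>0$ and $y_d\ge0$.
For $\bM\in\mathcal M$, put $\mu=\bM\vec e_d\cdot\vec e_d$, and let $x^*=x-2\mu^{-1}x_d\bM\vec e_d$ be the image point of $x$.
Then $x^*_d=-x_d$ and
\begin{equation}\label{reflect}
\abs{\bM^{-1/2}(y-x^*)}^2=\abs{\bM^{-1/2}(y-x)}^2+4\mu^{-1}x_dy_d.
\end{equation}
For $f\in\{k,g\}$ and $r>0$, define
\begin{equation}\label{kernel}
f_{r,\bM}(x,y)=\frac{1}{r^d\sqrt{\det\bM}}\left[f\left(\frac{\bM^{-1/2}(y-x)}{r}\right)-f\left(\frac{\bM^{-1/2}(y-x^*)}{r}\right)\right].
\end{equation}
By \eqref{reflect}, $f_{r,\bM}(x,y)=0$ if $y_d=0$ or $\abs{y-x}\ge r$.
The equation for $g$ becomes
\begin{equation}\label{telescope}
r^2\tr(\bM D_y^2g_{r,\bM})=k_{r,\bM}-k_{r/2,\bM}.
\end{equation}

\begin{lemma}\label{lem_kernel}
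Let $\bM,\bM'\in\mathcal M$ and $\kappa=\sqrt{\lambda/(2\Lambda)}$. For $i=0,1,2$, we have
\begin{equation}\label{size}
r^i\abs{D_y^ig_{r,\bM}}\le\frac{C}{r^d}\left(1\wedge\frac{x_d}r\right),\qquad
\abs{k_{r,\bM}-k_{r,\bM'}}\le\frac{C}{r^d}\left(1\wedge\frac{x_d}r\right)\abs{\bM-\bM'}.
\end{equation}
Furthermore, if $z_d>0$ and $\abs{x-z}\le r$, then
\begin{equation}\label{compare}
0\le\frac{k_{r,\bM}(x,y)}{x_d}\le C\,\frac{k_{2r/\kappa,\bM'}(z,y)}{z_d}.
\end{equation}
\end{lemma}

\begin{proof}
By scaling, it is enough to prove \eqref{size} for $r=1$.
If $x_d>1$, then $\abs{y-x^*}>1$, the second term in \eqref{kernel} vanishes, and the bounds are clear.
If $x_d\le1$, regard $f_{1,\bM}$ as a smooth function of $(y-x,\bM,x_d)$ on the compact set $\overline{B_1}\times\mathcal M\times[0,1]$.
It vanishes identically for $x_d=0$, so its derivatives in the first two variables are $O(x_d)$.
This proves \eqref{size}.

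For $f=k$, the bracket in \eqref{kernel} equals $\gamma(s)-\gamma(s+t)$, where
\[
s=r^{-2}\abs{\bM^{-1/2}(y-x)}^2,\qquad t=4\mu^{-1}r^{-2}x_dy_d.
\]
It lies between $0$ and $Ct/(1+t)$.
It is at least $C^{-1}t/(1+t)$ when $s\le1/(2\Lambda)$, and in particular when $\abs{y-x}\le\kappa r$.
If $\abs{y-x}\le r$, then $\abs{x_dy_d-y_d^2}\le\frac12(r^2+y_d^2)$, so $t/(1+t)$ is comparable to $x_dy_d/(r^2+y_d^2)$.
Therefore
\[
\frac{C^{-1}y_d}{r^d(r^2+y_d^2)}\,\mathbf 1_{B_{\kappa r}(x)}(y)\le\frac{k_{r,\bM}(x,y)}{x_d}\le\frac{Cy_d}{r^d(r^2+y_d^2)}\,\mathbf 1_{B_r(x)}(y).
\]
Since $B_r(x)\subset B_{2r}(z)$, the upper bound for $(x,r,\bM)$ and the lower bound for $(z,2r/\kappa,\bM')$ give \eqref{compare}.
\end{proof}

\subsection*{Step 3}
We show that the function $w$ of Step 1 is close to its averages against these kernels.
Let $\mathcal E\subset B^+$ be the set of its Lebesgue points.
For $\tau>0$, consider the bounded function
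\[
W(x):=\frac{w(x)}{x_d+\tau}.
\]

\begin{lemma}[Approximate mean value property]\label{lem_mean}
For every $x\in\mathcal E$ and $0<r\le\delta(x)/2$, there is $\bM\in\mathcal M$ such that
\[
\left\lvert w(x)-\int k_{r,\bM}(x,y)\,w(y)\,dy\right\rvert\le C\varepsilon\,(x_d+\tau)\,\norm{W}_{L^\infty(B_r^+(x))}.
\]
\end{lemma}

\begin{proof}
Let $r_j=2^{-j}r$ for $j\ge0$, and let $\bM_j$ attain the minimum in \eqref{omega} for the ball $B_{r_j}(x)$.
Since $t^d\omega(t)$ is nondecreasing, $\omega(r_{j+1})\le2^d\omega(r_j)$ and
\[
\sum_{j=0}^\infty\omega(r_j)\le C\int_0^{2r}\frac{\omega(t)}t\,dt\le C\varepsilon.
\]
Averaging $\abs{\bM_j-\bM_{j+1}}\le\abs{\bA-\bM_j}+\abs{\bA-\bM_{j+1}}$ over $B^+_{r_{j+1}}(x)$, we also find that $\abs{\bM_j-\bM_{j+1}}\le C\omega(r_j)$.

Put $k_j=k_{r_j,\bM_j}(x,\cdot)$ and $v_j=r_j^2g_{r_j,\bM_j}(x,\cdot)$, and note that $v_j\in X$.
By \eqref{telescope},
\[
k_j-k_{j+1}-Lv_j=\bigl(k_{r_{j+1},\bM_j}-k_{r_{j+1},\bM_{j+1}}\bigr)(x,\cdot)+\tr\bigl((\bM_j-\bA)D^2v_j\bigr)-\vec b\cdot Dv_j-cv_j.
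\]
The right-hand side vanishes in $B^+\setminus B_{r_j}(x)$.
By \eqref{size}, its absolute value is at most
\[
\frac{C}{r_j^d}\left(1\wedge\frac{x_d}{r_j}\right)\left(\omega(r_j)+\abs{\bA-\bM_j}+r_j\abs{\vec b}+r_j^2\abs{c}\right).
\]
For $y\in B_{r_j}^+(x)$ we have $y_d+\tau\le(x_d+\tau)+r_j$, and so
\[
\left(1\wedge\frac{x_d}{r_j}\right)w(y)\le2(x_d+\tau)\,W(y).
\]
As $\int w\,Lv_j=0$, it follows that
\[
\left\lvert\int k_jw-\int k_{j+1}w\right\rvert\le C\omega(r_j)\,(x_d+\tau)\,\norm{W}_{L^\infty(B_r^+(x))}.
\]
Once $r_j<x_d$, the restriction of $k_j$ to $B^+$ is a probability density on $B_{r_j}(x)$ bounded by $Cr_j^{-d}$.
Hence $\int k_jw\to w(x)$, and summing over $j$ proves the lemma with $\bM=\bM_0$.
\end{proof}

\subsection*{Step 4}
We turn the mean value property into a Harnack estimate.
Let $\rho=\kappa/32$.

\begin{lemma}\label{lem_harnack}
There are $\beta\ge1$ and $\varepsilon\in(0,1)$, depending only on $d$, $\lambda$, and $\Lambda$, such that \eqref{small} implies
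\[
w(x)\le\frac{C}{\delta(x)^\beta}\,\frac{w(x^o)}{x^o_d},\quad\forall x\in\mathcal E,\;\;x^o\in\mathcal E\cap B_\rho^+.
\]
\end{lemma}

\begin{proof}
Take $\tau=x^o_d$, and let $S=\sup_{\mathcal E}\delta^\beta W<\infty$, with $\beta$ to be chosen.
Fix $x\in\mathcal E$ and set $r=4\rho\delta(x)$, so that $2r/\kappa=\delta(x)/4$.
Suppose that $z\in\mathcal E$ satisfies
\begin{equation}\label{admissible}
\abs{z-x}<r\quad\text{and}\quad z_d\ge(x_d/2)\wedge\tau.
\end{equation}
On $B_r^+(x)$ and on $B_{2r/\kappa}^+(z)$ we have $\delta\ge\delta(x)/2$, and hence $W\le T:=2^\beta\delta(x)^{-\beta}S$ almost everywhere.
We apply Lemma \ref{lem_mean} at $x$ with radius $r$ and at $z$ with radius $2r/\kappa$.
Since $w\ge0$, we can compare the two averages by \eqref{compare}, and obtain
\[
w(x)\le C\,\frac{x_d}{z_d}\bigl(w(z)+C\varepsilon(z_d+\tau)T\bigr)+C\varepsilon(x_d+\tau)T.
\]
The second condition in \eqref{admissible} gives $1+\tau/z_d\le2(1+\tau/x_d)$, that is, $x_d(z_d+\tau)/z_d\le2(x_d+\tau)$.
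Multiplying by $\delta(x)^\beta/(x_d+\tau)$, we arrive at
\begin{equation}\label{twopoint}
\delta(x)^\beta W(x)\le C_1\delta(x)^\beta W(z)+C_12^\beta\varepsilon S,
\end{equation}
where $C_1=C_1(d,\lambda,\Lambda)$ does not depend on $\beta$ or $\varepsilon$.

If $\abs{x}\le\rho$, then $\abs{x-x^o}<2\rho<r$, and we take $z=x^o$.
If $\abs{x}>\rho$, we move toward the origin.
The point $z=(1-2\rho\delta(x))x$ satisfies
\[
\abs{z-x}<r,\qquad z_d>x_d/2,\qquad\delta(z)>(1+\rho^2)\delta(x).
\]
These inequalities are strict and $\mathcal E$ is dense, so they also hold for some $z\in\mathcal E$.
For this $z$ we have $\delta(x)^\beta W(z)\le(1+\rho^2)^{-\beta}S$.
Taking the supremum over $x$ in \eqref{twopoint}, we conclude that
\[
S\le C_1W(x^o)+C_1\left((1+\rho^2)^{-\beta}+2^\beta\varepsilon\right)S.
\]
Choose first $\beta$ and then $\varepsilon$ so that the last term is at most $S/2$.
Then $S\le2C_1W(x^o)=C_1w(x^o)/x^o_d$, and the lemma follows because $w\le2W$.
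\end{proof}

\subsection*{Step 5}
Let $x^o\in\mathcal E\cap B_\rho^+$, and fix $\theta\in(0,1)$ with $\beta\theta<1-1/p$.
From $w\le u$ and Lemma \ref{lem_harnack},
\[
w=w^{1-\theta}w^\theta\le C\Bigl(\max_Ku\Bigr)^{1-\theta}\left(\frac{u(x^o)}{x^o_d}\right)^\theta\delta^{-\beta\theta}\quad\text{a.e. in }K.
\]
The function $L\phi$ vanishes outside $K$, and $\abs{L\phi}\le C(1+\abs{\vec b}+\delta\abs{c})$.
Since $\delta^{-\beta\theta}\in L^{p/(p-1)}(B^+)$, H\"older's inequality and \eqref{small} give $\int\delta^{-\beta\theta}\abs{L\phi}\le C$.
Therefore, by Lemma \ref{lem_minor},
\[
\lambda\int_\Sigma u\,dS=-\int w\,L\phi\le C\Bigl(\max_Ku\Bigr)^{1-\theta}\left(\frac{u(x^o)}{x^o_d}\right)^\theta.
\]
This is \eqref{key} on a dense subset of $B_\rho^+$, and the continuity of $u$ extends it to all of $B_\rho^+$.
Proposition \ref{prop}, and with it Theorem \ref{main}, is proved.
\qed

\end{document}
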